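\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{K-stability of del Pezzo surfaces with $\frac13(1,1)$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\msp}{\mathsf p}
\newcommand{\msq}{\mathsf q}

\begin{document}

\begin{abstract}
We determine which del Pezzo surfaces with $\frac13(1,1)$ points admit an orbifold K\"ahler-Einstein metric. In $13$ of the $29$ families of Corti and Heuberger every member does, and in the other $16$ every member is K-unstable.
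\end{abstract}
\maketitle

\section{Introduction}

A complex Fano variety with klt singularities carries a K\"ahler-Einstein metric exactly when it is K-polystable \cite{Ber16,LXZ22}. If its singularities are quotient singularities, this metric is an orbifold metric \cite{LT19}. The Calabi problem for a class of Fano varieties therefore amounts to listing its K-polystable members.

In dimension two, the list is due to Tian \cite{Tia90} for smooth surfaces, and to Odaka, Spotti and Sun \cite{OSS16} for $\QQ$-Gorenstein smoothable ones. The simplest quotient singularity with no $\QQ$-Gorenstein smoothing is $\frac13(1,1)$. By a \textit{del Pezzo surface with $\frac13(1,1)$ points} we mean a projective surface $X$ with $-K_X$ ample that has $k\geq1$ singular points, all of this type. Its \textit{degree} is $d=K_X^2$. These surfaces were classified by Corti and Heuberger (see also \cite{FY17}).

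\begin{theorem}[{\cite[Section 1.1]{CH17}}]\label{thm:CH}
Del Pezzo surfaces with $\frac13(1,1)$ points form $29$ deformation families. Three of them are $\PP(1,1,3)$, the family $B_{1,16/3}$ of quartics in $\PP(1,1,1,3)$, and the family $B_{2,8/3}$ of sextics in $\PP(1,1,3,3)$. Each of the others is determined by $k$ and $d$, and is denoted by $X_{k,d}$. The pairs $(k,d)$ that occur are those in the table of Theorem \ref{thm:main}.
\end{theorem}

Surfaces of large degree are ruled out by Liu's volume bound.

\begin{theorem}[\cite{Liu18}]
If a K-semistable del Pezzo surface $X$ has a singular point $\mathbb C^2/G$, where $G$ contains no reflections, then $K_X^2\leq 9/|G|$.
\end{theorem}

This leaves the $17$ families with $d\leq3$. Some of them have been treated through special models. Araujo \cite{Ara02} found K\"ahler-Einstein metrics on the hypersurfaces of degree $10$ in $\PP(1,2,3,5)$, which lie in $X_{1,1/3}$. The families $X_{1,4/3}$ and $X_{2,2/3}$ contain weighted complete intersections of the kind studied in \cite{KP15,KW23}. Blow-ups of $\PP(1,1,n)$ at up to $n+4$ general points were studied in \cite{Kim}; see also \cite{KL25}. The surfaces with $k=6$ are quotients of smooth del Pezzo surfaces. Finally, the family $B_{2,8/3}$ is the case $n=3$ of the next result.

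\begin{theorem}[\cite{KVW22,LP22}]\label{thm:KVW}
For $n\geq2$, every quasi-smooth hypersurface of degree $2n$ in $\PP(1,1,n,n)$ is K-polystable.
\end{theorem}

As far as we know, the problem was open for $X_{2,5/3}$, for $X_{2,8/3}$, and for all eight families with $k\in\{3,4,5\}$ and $d\leq3$. Here we solve it for every member of every family, with no generality assumption.

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Let $X$ be a del Pezzo surface with $\frac13(1,1)$ points. Then $X$ admits an orbifold K\"ahler-Einstein metric if and only if $K_X^2\leq\frac53$ or $X$ belongs to $X_{1,7/3}$, $B_{2,8/3}$ or $X_{6,2}$. More precisely, every member of each family has the property shown below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Family & degree $d$ & K-stability & KE\\
\hline
$X_{1,d}$ & $\frac13,\frac43,\frac73$ & K-stable & yes\\
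$X_{2,d}$ & $\frac23,\frac53$ & K-stable & yes\\
$X_{3,d}$ & $1$ & K-stable & yes\\
$X_{4,d}$ & $\frac13,\frac43$ & K-stable & yes\\
$X_{5,d}$ & $\frac23,\frac53$ & K-stable & yes\\
$X_{6,d}$ & $1$ & K-stable & yes\\
\hline
$B_{2,8/3}$ & $\frac83$ & K-polystable, not K-stable & yes\\
$X_{6,2}$ & $2$ & K-polystable, not K-stable & yes\\
\hline
$\PP(1,1,3)$ & $\frac{25}3$ & K-unstable & no\\
$B_{1,16/3}$ & $\frac{16}3$ & K-unstable & no\\
$X_{1,d}$ & $\frac{10}3,\frac{13}3,\frac{16}3,\frac{19}3,\frac{22}3$ & K-unstable & no\\
$X_{2,d}$ & $\frac83,\frac{11}3,\frac{14}3,\frac{17}3$ & K-unstable & no\\
$X_{3,d}$ & $2,3,4,5$ & K-unstable & no\\
$X_{4,d}$ & $\frac73$ & K-unstable & no\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The theorem sharpens Liu's bound for a larger class of surfaces.

\begin{corollary}\label{cor:degree}
Let $X$ be a K-semistable del Pezzo surface whose singularities are $k\geq1$ points of type $\frac13(1,1)$ and any number of T-singularities. Then $k\leq6$, and for $k=1,\dots,6$ the degree $K_X^2$ is at most
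$$
\tfrac73,\quad \tfrac83,\quad 1,\quad \tfrac43,\quad \tfrac53,\quad 2,
$$
respectively. Each bound is attained.
\end{corollary}

We estimate the $\delta$-invariant by the method of Abban and Zhuang \cite{AZ22}, without using equations for the surfaces. The Hodge index theorem determines the first one or two chambers of each Zariski decomposition, and convexity controls the rest. Convexity has been used in this way by Abban and Zhuang \cite{AZ23} and by Campo, Fujita, Sano and Tasin \cite{CFST26}.

\section{Results on Negative Curves}

\subsection{Notations}
The following conventions are in force from now on.
\begin{itemize}
\item $X$ is a del Pezzo surface with $\frac13(1,1)$ points $\msp_1,\dots,\msp_k$, and $d=K_X^2$.
\item $\pi\colon Y\to X$ is the minimal resolution, $E_i$ is the $(-3)$-curve over $\msp_i$, and $E=E_1+\dots+E_k$.
\item $L$ stands for $-K_X$ and for its pullback to any surface over $X$. On $Y$ we have $L=-K_Y-\frac13E$ and $K_Y^2=d-\frac k3$.
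\item Curves are irreducible and reduced. The \textit{degree} of a divisor $D$ is $L\cdot D$.
\item If $G\not\subset E$ is a curve on $Y$, then $\overline G=\pi(G)$.
\end{itemize}
For two such curves we have
$$
\overline G\cdot\overline G{}'=G\cdot G'+\frac13\sum_i(G\cdot E_i)(G'\cdot E_i).
$$
The Hodge index theorem gives, for every divisor $D$ on $X$ or on $Y$,
\begin{equation}\label{eq:hodge}
d\,D^2\leq(L\cdot D)^2.
\end{equation}

\subsection{Results for all surfaces}
Every curve $G\not\subset E$ on $Y$ satisfies
\begin{equation}\label{eq:positive}
-K_Y\cdot G=L\cdot G+\tfrac13E\cdot G\geq L\cdot G>0.
\end{equation}
So if $G^2<0$, then $G$ is a $(-1)$-curve of degree $1-\frac13E\cdot G$, and $E\cdot G\leq2$.

\begin{definition}
A $(-1)$-curve $G\subset Y$ is \emph{floating} if $E\cdot G=0$, a \emph{leg} if $E\cdot G=1$, and a \emph{bridge} if $E\cdot G=2$.
\end{definition}

These curves have degrees $1$, $\frac23$ and $\frac13$, respectively.

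\begin{lemma}\label{lem:curves}
The following assertions hold on $Y$.
\begin{enumerate}
\item If $d>\frac13$, every bridge meets two different curves $E_i$.
\item If $d\geq1$, two distinct bridges are disjoint, and at most one $E_i$ meets both.
\item If $d\geq1$, a bridge is disjoint from every leg, and has intersection number at most $1$ with every floating curve.
\item If $d>1$, each $E_i$ meets at most two bridges.
\item If $d>\frac43$, distinct legs meeting the same $E_i$ are disjoint, and a leg has intersection number at most $1$ with every floating curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B,B',B''$ for bridges, $C,C'$ for legs and $F$ for a floating curve. We have $\overline C{}^2=-\frac23$ and $\overline F{}^2=-1$. If $B$ meets two different $E_i$, then $\overline B{}^2=-\frac13$. We treat the assertions in order. A failure produces a divisor $D$ as in the table, and \eqref{eq:hodge} then gives the bound in the last column, contrary to the hypothesis.
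\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & failure & $D$ & $D^2\geq$ & $L\cdot D$ & $d\leq$\\
\hline
(1) & $B\cdot E_i=2$ & $\overline B$ & $\frac13$ & $\frac13$ & $\frac13$\\
(2) & $\overline B\cdot\overline B{}'\geq\frac23$ & $\overline B+\overline B{}'$ & $\frac23$ & $\frac23$ & $\frac23$\\
(3) & $\overline B\cdot\overline C\geq1$ & $2\overline B+\overline C$ & $2$ & $\frac43$ & $\frac89$\\
(3) & $\overline B\cdot\overline F\geq2$ & $\overline B+\overline F$ & $\frac83$ & $\frac43$ & $\frac23$\\
(4) & $B,B',B''$ meet $E_i$ & $\overline B+\overline B{}'+\overline B{}''$ & $1$ & $1$ & $1$\\
(5) & $\overline C\cdot\overline C{}'\geq\frac43$ & $\overline C+\overline C{}'$ & $\frac43$ & $\frac43$ & $\frac43$\\
(5) & $\overline C\cdot\overline F\geq2$ & $\overline C+\overline F$ & $\frac73$ & $\frac53$ & $\frac{25}{21}$\\
\hline
\end{tabular}
\end{center}
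This proves all five assertions.
\end{proof}

\subsection{Results for individual families}
We need the cascade structure of the classification.

\begin{theorem}[{\cite[Section 1.1]{CH17}}]\label{thm:cascade}
Each of $X_{2,17/3}$, $X_{3,5}$, $X_{4,7/3}$, $X_{5,5/3}$ and $X_{6,2}$ consists of a single surface. For $k\geq2$, every member of $X_{k,d}$ is obtained by blowing up smooth points on the one with $k$ singular points. Every member of $X_{1,d}$ is a blow-up of $\PP(1,1,3)$ at smooth points. Every member of $X_{2,5/3}$ is also the blow-up of a member of $B_{2,8/3}$ at a smooth point. The minimal resolution of $X_{5,5/3}$ is the blow-up of the smooth quintic del Pezzo surface at the vertices of a pentagon of lines.
\end{theorem}

\begin{lemma}\label{lem:families}
The following assertions hold for every member of the family in question.
\begin{enumerate}
\item In $X_{2,d}$ there is a bridge.
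\item In $X_{3,d}$ and $X_{4,d}$, some $E_i$ meets two bridges.
\item In $X_{5,5/3}$, every $E_i$ meets two bridges.
\item In $X_{2,5/3}$ and $X_{1,7/3}$, every $E_i$ meets at least six legs.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the blow-up of a smooth point is again a del Pezzo surface. Then that point lies on no curve of degree less than $1$. Hence bridges and legs survive the blow-ups of Theorem \ref{thm:cascade}. For (1) and (2) it is thus enough to exhibit $X_{2,17/3}$, $X_{3,5}$ and $X_{4,7/3}$.

Let $T$ and $T'$ be the smooth toric surfaces with rays
\begin{align*}
T&:\ (1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-1,0),\ (3,-1),\\
T'&:\ (1,0),\ (0,1),\ (-1,1),\ (-3,2),\ (-2,1),\ (-3,1),\ (-1,0),\ (3,-1).
\end{align*}
Their boundary cycles have self-intersections
$$
(-3,-1,-2,-1,1,0)\quad\text{and}\quad(-3,-1,-3,-1,-3,-1,0,0).
$$
Let $Y_2$ be the blow-up of $T$ at a general point of the third boundary curve. Let $Y_3=T'$, and let $Y_4$ be the blow-up of $T'$ at three general points of the seventh boundary curve.

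On $Y_k$, the strict transform $\Gamma$ of the boundary is an anticanonical cycle. It contains $k$ disjoint $(-3)$-curves, with sum $E$, and consecutive ones are joined by $(-1)$-curves. The divisor $\Gamma-\frac13E$ has support $\Gamma$. It has intersection $0$ with the components of $E$, and positive intersection with the other components of $\Gamma$.

Every other curve meets $\Gamma$. This is clear for the exceptional curves. Any other curve disjoint from $\Gamma$ would map to a complete curve in the union of the torus and one one-dimensional orbit, which is affine. So contracting $E$ gives a del Pezzo surface with $k$ points of type $\frac13(1,1)$. Its degree $K_{Y_k}^2+\frac k3$ equals $\frac{17}3$, $5$ and $\frac73$ for $k=2,3,4$. This proves (1) and (2).

In (3), the exceptional curves over the vertices of the pentagon are bridges.

A member of $B_{2,8/3}$ has equation $zt=f_6(x,y)$, where $f_6$ has distinct roots. The map $[x:y]$ is a $\PP^1$-fibration on its minimal resolution, with sections $E_1$ and $E_2$. Each of the six reducible fibres consists of a leg meeting $E_1$ and a leg meeting $E_2$. This gives (4) for $X_{2,5/3}$.

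For $X_{1,7/3}$, the surface $Y$ is obtained from $\mathbb F_3$ by six blow-ups away from the negative section. All components of reducible fibres are $(-1)$-curves. So there are six reducible fibres, and each contains a leg.
\end{proof}

\section{K-stability}

\subsection{Stability Threshold}
For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy, and put
$$
S(F)=\frac1d\int_0^\infty\vol(L-uF)\dd u.
$$
For example, $A(E_i)=\frac23$. The local form of the $\delta$-invariant of \cite{FO18,BJ20} is
$$
\delta_\msp(X)=\inf_F\frac{A(F)}{S(F)},
$$
where $F$ runs over the prime divisors whose centre contains $\msp$.

\begin{theorem}[\cite{Fuj19,Li17}]\label{thm:valuative}
If $A(F)<S(F)$ for some $F$, then $X$ is K-unstable. If $A(F)>S(F)$ for all $F$, then $X$ is K-stable. In particular, $X$ is K-stable if $\delta_\msp(X)>1$ for every $\msp\in X$.
\end{theorem}

\subsection{Abban-Zhuang Theory}
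Fix $\msp\in X$. We use a surface $Z$ and a curve $C\subset Z$ of one of three kinds.
\begin{itemize}
\item[(a)] The point $\msp$ is smooth, $Z=X$, and $C\ni\msp$ is the image of a leg, or of a bridge meeting two different $E_i$. Here $A(C)=1$.
\item[(b)] The point $\msp$ is smooth, and $C$ is the exceptional curve of the blow-up $Z\to X$ of $\msp$. Here $A(C)=2$ and $C^2=-1$.
\item[(c)] We have $\msp=\msp_i$, $Z=Y$ and $C=E_i$. Here $A(C)=\frac23$ and $C^2=-3$.
\end{itemize}
In case (a) let $\msq=\msp$. In cases (b) and (c) let $\msq$ be any point of $C$.

Let $\tau$ be the largest $u$ for which $L-uC$ is pseudoeffective. For $0\leq u\leq\tau$, write its Zariski decomposition as $P(u)+N(u)$, and set
$$
v(u)=P(u)^2,\qquad \ell(u)=P(u)\cdot C.
$$
Both functions are taken to be zero for $u>\tau$. Since $L$ is nef and big, $C$ is not a component of $N(u)$. The number $\ell(u)$ is the length of a slice of an Okounkov polygon of $L$ \cite[Section 6.2]{LM09}. Consequently, $\ell$ is concave on $[0,\tau]$, and
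\begin{equation}\label{eq:v}
v(u)=2\int_u^\infty\ell(s)\dd s,\qquad
\int_{u_0}^\infty v(u)\dd u=2\int_{u_0}^\infty(u-u_0)\ell(u)\dd u.
\end{equation}

\begin{theorem}[{\cite{AZ22}; see also \cite[Section 1.7]{Book}, \cite{Fuj23}}]\label{thm:AZ}
Put
$$
S(W^C;\msq)=\frac1d\int_0^\tau\Big(2\ell(u)\ord_\msq\big(N(u)|_C\big)+\ell(u)^2\Big)\dd u.
$$
Then
$$
\delta_\msp(X)\geq\min\left\{\frac{A(C)}{S(C)},\ \inf_\msq\frac1{S(W^C;\msq)}\right\}.
$$
\end{theorem}

Because $\ord_\msq(N(u)|_C)\leq N(u)\cdot C=L\cdot C-uC^2-\ell(u)$, we always have
\begin{equation}\label{eq:W}
S(W^C;\msq)\leq L\cdot C-C^2\,S(C)-\frac1d\int_0^\tau\ell(u)^2\dd u.
\end{equation}

\subsection{Convexity Estimates}
The next lemma lets us stop computing the Zariski decomposition at any value $u_0$. Compare \cite{AZ23,CFST26}.

\begin{lemma}\label{lem:tail}
Let $0\leq u_0\leq\tau$, $V=v(u_0)$ and $\ell_0=\ell(u_0)$.
\begin{enumerate}
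\item We have $\int_{u_0}^\tau\ell(u)^2\dd u\geq\frac V3\max_{[u_0,\tau]}\ell\geq\frac{V\ell_0}3$.
\item If $\ell_0>0$, then $\tau\leq u_0+\frac V{\ell_0}$ and $\int_{u_0}^\tau v(u)\dd u\leq\frac{V^2}{3\ell_0}$. Equality in the first of these implies equality in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u_0<\tau$. The region under the graph of $\ell$ over $[u_0,\tau]$ is convex and has area $\frac V2$. The distance from the centroid of a plane convex body to a supporting line is at least a third of the width in that direction. Here the centroid has height $\frac1V\int_{u_0}^\tau\ell^2$, which gives (1).

The region contains the triangle with vertices $(u_0,0)$, $(u_0,\ell_0)$ and $(\tau,0)$. Hence $\tau\leq u_1:=u_0+\frac V{\ell_0}$, and if $\tau=u_1$ the region is this triangle.

Let $\lambda$ be the affine function with $\lambda(u_0)=\ell_0$ and $\lambda(u_1)=0$. On $[u_0,u_1]$ the function $\ell-\lambda$ has integral zero. By concavity it is first non-negative and then non-positive. Therefore
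$$
2\int_{u_0}^{u_1}(u-u_0)\ell(u)\dd u\leq2\int_{u_0}^{u_1}(u-u_0)\lambda(u)\dd u=\frac{V^2}{3\ell_0},
$$
with equality if $\tau=u_1$. Now (2) follows from \eqref{eq:v}.
\end{proof}

In case (b), the following consequence recovers the surface estimate of \cite{AZ23}.

\begin{corollary}\label{cor:cone}
In case \textup{(b)} or \textup{(c)}, put $e=-C^2$, and suppose that $L-\varepsilon C$ is nef for some $\varepsilon>0$. Then
$$
S(C)\leq\frac13\Big(\varepsilon+\frac d{e\varepsilon}\Big),\qquad S(W^C;\msq)\leq\frac d{3\varepsilon}.
$$
\end{corollary}

\begin{proof}
On $[0,\varepsilon]$ we have $\ell(u)=eu$ and $v(u)=d-eu^2$. Lemma \ref{lem:tail}(2) gives
$$
d\,S(C)\leq d\varepsilon-\frac{e\varepsilon^3}3+\frac{(d-e\varepsilon^2)^2}{3e\varepsilon}=\frac{d\varepsilon}3+\frac{d^2}{3e\varepsilon}.
$$
Lemma \ref{lem:tail}(1) with $u_0=0$ gives $\int_0^\tau\ell^2\geq\frac{de\varepsilon}3$. Substitute both into \eqref{eq:W}.
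\end{proof}

\subsection{Zariski Decomposition at a Singular Point}\label{sub:zariski}
Two standard facts will be used repeatedly. A pseudoeffective divisor is nef if it meets every curve of negative self-intersection non-negatively. Also $v(\tau)=0$, so $\tau$ cannot be a value at which a formula for $v$ is positive.

In this subsection $d\geq1$ and $C=E_1$. Let $B_1,\dots,B_b$ be the bridges meeting $E_1$, and let $E'_j$ be the second $(-3)$-curve met by $B_j$. By Lemma \ref{lem:curves}, the $B_j$ are disjoint and the curves $E_1,E'_1,\dots,E'_b$ are distinct. Write $x_+=\max\{x,0\}$, and put
$$
M(u)=\Big(u-\frac13\Big)_+\sum_{j=1}^b\Big(\frac32B_j+\frac12E'_j\Big).
$$

\begin{lemma}\label{lem:zariski}
For $0\leq u\leq\tau$ we have $N(u)\geq M(u)$, and every leg meeting $E_1$ has coefficient at least $(u-\frac23)_+$ in $N(u)$. If $b\leq2$ and $u\leq\min\{\frac23,\tau\}$, then $N(u)=M(u)$, so that
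$$
\ell(u)=3u-\frac{3b}2\Big(u-\frac13\Big)_+,\qquad v(u)=d-3u^2+\frac{3b}2\Big(u-\frac13\Big)_+^2.
$$
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be the coefficients of $B_j$ and $E'_j$ in $N(u)$. From $P(u)\cdot B_j\geq0$ and $P(u)\cdot E'_j\geq0$ we get $a-a'\geq u-\frac13$ and $3a'\geq a$. Hence $N(u)\geq M(u)$. A leg meeting $E_1$ has intersection $\frac23-u$ with $L-uE_1$, which gives the claim about legs.

Now let $b\leq2$ and $u\leq\min\{\frac23,\tau\}$. The divisor $R=L-uE_1-M(u)$ is pseudoeffective by the first part. The coefficients of $B_j$ and $E'_j$ in $M(u)$ are at most $\frac12$ and $\frac16$. We have $R\cdot B_j=0$, $R\cdot E_i=0$ for $i\neq1$, and $R\cdot E_1\geq0$. For any other negative curve $G$, Lemma \ref{lem:curves} gives
$$
R\cdot G\geq
\begin{cases}
\frac13-\frac16-\frac16=0&\text{if $G$ is a bridge},\\[2pt]
\frac23-\max\{u,\frac16\}\geq0&\text{if $G$ is a leg},\\[2pt]
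1-\frac b2\geq0&\text{if $G$ is floating}.
\end{cases}
$$
So $R$ is nef. It is orthogonal to the support of $M(u)$, which is negative definite. Thus $R=P(u)$.
\end{proof}

\begin{corollary}\label{cor:W}
Suppose that at least $b'$ bridges and at least $n'$ legs meet $E_1$ away from $\msq$. Then
$$
d\,S(W^{E_1};\msq)\leq3d\,S(E_1)-\int_0^\tau\ell(u)^2\dd u-\frac{3b'}2\int_{1/3}^\infty v(u)\dd u-n'\int_{2/3}^\infty v(u)\dd u.
$$
\end{corollary}

\begin{proof}
These curves contribute to $N(u)\cdot E_1=3u-\ell(u)$, but not to the order at $\msq$. By Lemma \ref{lem:zariski},
$$
\ord_\msq\big(N(u)|_{E_1}\big)\leq3u-\ell(u)-\frac{3b'}2\Big(u-\frac13\Big)_+-n'\Big(u-\frac23\Big)_+.
$$
Insert this in the definition of $S(W^{E_1};\msq)$ and use \eqref{eq:v}.
\end{proof}

\begin{corollary}\label{cor:numbers}
Suppose $d\geq\frac43$. Then $\tau\geq\frac23$, and
$$
V:=v\big(\tfrac23\big)=d-\frac43+\frac b6,\qquad \ell_0:=\ell\big(\tfrac23\big)=2-\frac b2.
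$$
Moreover, with $J=\int_{2/3}^\infty v(u)\dd u$ we have
$$
d\,S(E_1)=\frac{2d}3-\frac8{27}+\frac b{54}+J,\qquad J\leq\frac{V^2}{3\ell_0},
$$
and
$$
\int_0^\tau\ell(u)^2\dd u\geq\frac{2+\ell_0+\ell_0^2}9+\frac{V\ell_0}3.
$$
\end{corollary}

\begin{proof}
We have $b\leq2$ by Lemma \ref{lem:curves}(4). The formula for $v$ in Lemma \ref{lem:zariski} is positive for $u<\frac23$, so $\tau\geq\frac23$. Integrate the formulas of that lemma over $[0,\frac23]$, and apply Lemma \ref{lem:tail} with $u_0=\frac23$.
\end{proof}

\section{Proof of Main Theorem}

We go through the three blocks of the table in turn.

\subsection{$X_{k,d}$ with $d\leq\frac53$, and $X_{1,7/3}$}
In this subsection, either $d\leq\frac53$ or $X$ belongs to $X_{1,7/3}$. In the second case there are no bridges, by Lemma \ref{lem:curves}(1).

\begin{proposition}\label{prop:stable}
For every $\msp\in X$ we have $\delta_\msp(X)>1$.
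\end{proposition}

We split the proof according to the position of $\msp$.

\begin{lemma}\label{lem:general}
Let $\msp$ be a smooth point that lies on the image of no $(-1)$-curve of degree at most $\frac d3$. Then $\delta_\msp(X)>1$.
\end{lemma}

\begin{proof}
Let $\varepsilon\leq\sqrt d$ be the Seshadri constant of $-K_X$ at $\msp$. We claim that $\varepsilon>\frac d3$. Suppose not. Then $\varepsilon<\sqrt d$, so $\varepsilon$ is computed by a curve. Let $G\subset Y$ be its strict transform, and let $m$ be its multiplicity at $\msp$. Then $L\cdot G\leq\frac{md}3$, and \eqref{eq:hodge} gives
\begin{equation}\label{eq:seshadri}
G^2\leq\frac m3\,L\cdot G\leq\frac{m^2d}9\leq\frac{7m^2}{27}.
\end{equation}
By adjunction and \eqref{eq:positive},
$$
m(m-1)\leq G^2+K_Y\cdot G+2\leq G^2+1.
$$
If $m\geq2$, these inequalities force $m=2$, $G^2=1$ and $K_Y\cdot G=-1$. But then $L\cdot G\leq1$, and \eqref{eq:seshadri} gives $G^2\leq\frac23$, a contradiction. So $m=1$ and $G^2\leq0$.

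By hypothesis $G$ is not a $(-1)$-curve. Hence $G^2=0$ and $K_Y\cdot G=-2$, and $G$ is a fibre of a $\PP^1$-fibration. As $K_Y^2<8$, there is a reducible fibre. Its components are $(-1)$-curves and curves $E_i$. Since $K_Y\cdot E_i=1$ and $K_Y\cdot G=-2$, the multiplicities of its $(-1)$-curves add up to at least $2$. Thus $L\cdot G\geq\frac23$, and $L\cdot G\geq\frac43$ if there are no bridges. In both of our cases this contradicts $L\cdot G\leq\frac d3$, and the claim follows.

Now take $C$ as in (b). Corollary \ref{cor:cone} and $\varepsilon^2\leq d$ give
$$
S(C)\leq\frac{2d}{3\varepsilon}<2,\qquad S(W^C;\msq)\leq\frac d{3\varepsilon}<1.
$$
Theorem \ref{thm:AZ} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:special}
Let $\msp$ be a smooth point on the image $C\subset X$ of a $(-1)$-curve of degree at most $\frac d3$. Then $\delta_\msp(X)>1$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{thm:AZ} in case (a). There are two possibilities.

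\textbf{Case 1:} $1\leq d\leq\frac53$ and $C$ is the image of a bridge. By Lemma \ref{lem:curves}, we have $C\cdot\overline G\leq L\cdot\overline G$ for every $(-1)$-curve $G$. So $L-uC$ is nef for $u\leq\min\{1,\tau\}$, and in this range
$$
\ell(u)=\frac{1+u}3,\qquad v(u)=d-\frac{2u}3-\frac{u^2}3.
$$
In particular $\tau\geq1$. Lemma \ref{lem:tail} with $u_0=1$ gives
$$
d\,S(C)\leq d-\frac49+\frac{(d-1)^2}2\leq d-\frac29.
$$
Thus $S(C)<1$, and \eqref{eq:W} gives $S(W^C;\msp)\leq\frac13(1+S(C))<1$.

\textbf{Case 2:} $X$ belongs to $X_{1,7/3}$ and $C$ is the image of a leg. By Lemma \ref{lem:curves}(5), the divisor $L-uC$ is again nef for $u\leq\min\{1,\tau\}$. Now
$$
\ell(u)=\frac{2(1+u)}3,\qquad v(u)=\frac73-\frac{4u}3-\frac{2u^2}3,
$$
so $\tau>1$. Lemma \ref{lem:tail} and \eqref{eq:W} give
$$
d\,S(C)\leq\frac{13}9+\frac1{36}=\frac{53}{36},\qquad
d\,S(W^C;\msp)\leq\frac23\Big(\frac73+\frac{53}{36}\Big)-\frac{28}{27}=\frac32.
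$$
Both numbers are less than $d=\frac73$.
\end{proof}

It remains to treat a singular point, which we may take to be $\msp_1$. By Theorem \ref{thm:AZ}, it suffices to show that $S(E_1)<\frac23$ and $\sup_\msq S(W^{E_1};\msq)<1$.

\begin{lemma}\label{lem:small}
If $d\leq1$, then $\delta_{\msp_1}(X)>1$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\frac16$ if $d=\frac13$, and $\varepsilon=\frac13$ if $d\in\{\frac23,1\}$. For $u\leq\varepsilon$, the divisor $L-uE_1$ has positive square. It also meets every negative curve non-negatively; for $d>\frac13$ this uses Lemma \ref{lem:curves}(1). So $\varepsilon<\tau$ and $L-\varepsilon E_1$ is nef. Corollary \ref{cor:cone} gives $S(E_1)\leq\frac49$. If $d<1$, it also gives $S(W^{E_1};\msq)\leq\frac23$, and we are done.

Let $d=1$, and use the notation of Subsection \ref{sub:zariski}. By Corollary \ref{cor:W} and Lemma \ref{lem:tail}(1),
$$
S(W^{E_1};\msq)\leq\frac43-\frac13\max\ell-\frac{3b'}2\int_{1/3}^\infty v(u)\dd u.
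$$
Here $\max\ell\geq\ell(\frac13)=1$, and the integral is positive. If $b\leq1$, then $\max\ell>1$ by Lemma \ref{lem:zariski}. If $b\geq2$, we may take $b'=1$, because bridges are disjoint. In either case the right side is less than $1$.
\end{proof}

\begin{lemma}\label{lem:large}
If $d\in\{\frac43,\frac53\}$, or if $X$ belongs to $X_{1,7/3}$, then $\delta_{\msp_1}(X)>1$.
\end{lemma}

\begin{proof}
We have $b\leq2$, and $b=0$ if $d=\frac73$. We first choose $b'$ and $n'$ so that Corollary \ref{cor:W} applies at every $\msq\in E_1$.

If $b=2$, we may take $b'=1$, because bridges are disjoint. If $(d,b)=(\frac53,1)$, then $X$ belongs to $X_{2,5/3}$, by Theorem \ref{thm:CH} and Lemma \ref{lem:families}(3). In this case, and for $X_{1,7/3}$, the curve $E_1$ meets six legs by Lemma \ref{lem:families}(4). They are disjoint by Lemma \ref{lem:curves}(5), so we may take $n'=3$. All other values of $b'$ and $n'$ are taken to be zero.

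Since $\int_0^{1/3}v(u)\dd u=\frac d3-\frac1{27}$, Corollary \ref{cor:W} reads
$$
d\,S(W^{E_1};\msq)\leq3d\,S(E_1)-\int_0^\tau\ell^2-\frac{3b'}2\Big(d\,S(E_1)-\frac d3+\frac1{27}\Big)-n'J.
$$
Substitute the formula for $d\,S(E_1)$ from Corollary \ref{cor:numbers}. The coefficient of $J$ becomes $3-\frac{3b'}2-n'\geq0$, so $J$ may be replaced by its upper bound. This gives the following estimates.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$ & $b$ & $(b',n')$ & $V$ & $J\leq$ & $d\,S(E_1)\leq$ & $\int\ell^2\geq$ & $d\,S(W^{E_1};\msq)\leq$\\
\hline
$\frac43$ & $0$ & $(0,0)$ & $0$ & $0$ & $\frac{16}{27}$ & $\frac89$ & $\frac89$\\
$\frac43$ & $1$ & $(0,0)$ & $\frac16$ & $\frac1{162}$ & $\frac{50}{81}$ & $\frac{13}{18}$ & $\frac{61}{54}$\\
$\frac43$ & $2$ & $(1,0)$ & $\frac13$ & $\frac1{27}$ & $\frac23$ & $\frac59$ & $\frac{19}{18}$\\
\hline
$\frac53$ & $0$ & $(0,0)$ & $\frac13$ & $\frac1{54}$ & $\frac56$ & $\frac{10}9$ & $\frac{25}{18}$\\
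$\frac53$ & $1$ & $(0,3)$ & $\frac12$ & $\frac1{18}$ & $\frac89$ & $\frac89$ & $\frac{29}{18}$\\
$\frac53$ & $2$ & $(1,0)$ & $\frac23$ & $\frac4{27}$ & $1$ & $\frac23$ & $\frac{29}{18}$\\
\hline
$\frac73$ & $0$ & $(0,3)$ & $1$ & $\frac16$ & $\frac{77}{54}$ & $\frac{14}9$ & $\frac{20}9$\\
\hline
\end{tabular}
\end{center}
In every row, the bound for $d\,S(E_1)$ is less than $\frac{2d}3$, and the last entry is less than $d$.
\end{proof}

Lemmas \ref{lem:general}--\ref{lem:large} prove Proposition \ref{prop:stable}. Theorem \ref{thm:valuative} now gives the first block of the table.

\begin{corollary}\label{cor:stable}
If $d\leq\frac53$, or if $X$ belongs to $X_{1,7/3}$, then $X$ is K-stable.
\end{corollary}

\subsection{$B_{2,8/3}$ and $X_{6,2}$}
These two families are covered by known results.

\begin{proposition}\label{prop:polystable}
Every member of $B_{2,8/3}$ or $X_{6,2}$ is K-polystable and is not K-stable.
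\end{proposition}

\begin{proof}
A member of $B_{2,8/3}$ is K-polystable by Theorem \ref{thm:KVW}. Its equation $zt=f_6(x,y)$ shows that it has a $\mathbb C^*$-action.

Blow up the six torus-fixed points of the smooth sextic del Pezzo surface, and contract the six resulting $(-3)$-curves. This gives a toric del Pezzo surface with $k=6$ and $d=2$, which is $X_{6,2}$ by Theorem \ref{thm:cascade}. Its anticanonical polygon is centrally symmetric, so its barycentre is the origin. Hence the surface is K-polystable \cite{BB13,Ber16}.

Neither surface is K-stable, as a K-stable Fano variety has no non-trivial $\mathbb C^*$-action.
\end{proof}

\subsection{The remaining families}
These are the families with $d>3$, together with $X_{2,8/3}$, $X_{3,3}$, $X_{4,7/3}$ and $X_{3,2}$. We keep the notation of Subsection \ref{sub:zariski}.

\begin{proposition}\label{prop:unstable}
For every member of these families, some $E_i$ satisfies $S(E_i)>\frac23$.
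\end{proposition}

One inequality covers all of them except $X_{3,2}$.

\begin{lemma}\label{lem:unstable}
Suppose $d\geq2$. If $E_1$ meets $b$ bridges and $d>3-\frac{4b}9$, then $S(E_1)>\frac23$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:zariski} gives $\ell(u)\leq3u-\frac{3b}2(u-\frac13)_+$ for $u\leq\tau$. The right side is non-negative because $b\leq2$, so the inequality holds for all $u\geq0$. Hence
$$
d\,S(E_1)\geq\int_0^1\Big(d-3u^2+\frac{3b}2\Big(u-\frac13\Big)_+^2\Big)\dd u=d-1+\frac{4b}{27}>\frac{2d}3.\qedhere
$$
\end{proof}

For $b=0,1,2$, the lemma requires $d>3$, $d>\frac{23}9$ and $d>\frac{19}9$, respectively. So it applies whenever $d>3$. By Lemma \ref{lem:families}, after renumbering the $E_i$, it also applies to $X_{2,8/3}$, $X_{3,3}$ and $X_{4,7/3}$.

\begin{lemma}
If $X$ belongs to $X_{3,2}$, then $S(E_i)=\frac{19}{27}$ for some $i$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:families}(2) and \ref{lem:curves}, we may assume that $E_1$ meets exactly two bridges $B_1$ and $B_2$, which join it to $E_2$ and $E_3$. Put
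$$
D=-K_Y-2E_1-E_2-E_3-2B_1-2B_2.
$$
Then $D\cdot E_1=1$, and $D$ is orthogonal to $E_2$, $E_3$, $B_1$ and $B_2$. Since $K_Y^2=1$, we get $K_Y\cdot D=-1$ and $D^2=-1$. So $\chi(\mathcal O_Y(D))=1$. As $L\cdot(K_Y-D)<0$, we have $h^2(\mathcal O_Y(D))=0$, and therefore $|D|\neq\varnothing$. It follows that
$$
L-\tfrac53E_1\sim_\QQ D+2B_1+2B_2+\tfrac23(E_2+E_3)
$$
is pseudoeffective. Thus $\tau\geq\frac53$.

In Corollary \ref{cor:numbers} we have $V=\ell_0=1$. So the equality case of Lemma \ref{lem:tail}(2) holds with $u_0=\frac23$, and $J=\frac13$. Hence
$$
2S(E_1)=\frac43-\frac8{27}+\frac1{27}+\frac13=\frac{38}{27}.\qedhere
$$
\end{proof}

Proposition \ref{prop:unstable} is proved. Since $A(E_i)=\frac23$, Theorem \ref{thm:valuative} gives the last block of the table.

\begin{corollary}\label{cor:unstable}
Every member of the remaining $16$ families is K-unstable.
\end{corollary}

\begin{proof}[Proof of Main Theorem]
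Corollary \ref{cor:stable}, Proposition \ref{prop:polystable} and Corollary \ref{cor:unstable} cover the $29$ families of Theorem \ref{thm:CH}. The statement about metrics follows from \cite{Ber16,LXZ22,LT19}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
There are no local-to-global obstructions to deformations of $X$ \cite[Proposition 3.1]{HP10}. So $X$ has a $\QQ$-Gorenstein deformation that smooths the T-singularities and keeps the $k$ points of type $\frac13(1,1)$. A general fibre has the same degree, and it is K-semistable by openness \cite{BLX22}. The bounds and their sharpness can now be read from Theorem \ref{thm:main}.
\end{proof}

\end{document}
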